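# Stability and instability in large networks of integrate-and-fire neurons with synaptic depression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the McKean–Vlasov limit of a network of stochastic integrate-and-fire neurons with short-term synaptic depression. Cormier, Löcherbach and Schmutz proved, for bounded spiking rates, that an invariant measure is locally stable if a characteristic equation has no root with non-negative real part. We remove this spectral condition and allow unbounded rates. If there are $N$ such roots, the local dynamics reduces to a differential equation on an attracting $N$-dimensional manifold of probability measures. If one root has positive real part, the invariant measure is unstable and its entire basin of attraction is meagre. It follows that the spectral condition is necessary and sufficient for exponential stability. For the slowly oscillating network that those authors studied numerically, we prove that the invariant measure is unique and unstable, and that generic solutions oscillate forever.

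## 1 Introduction

### 1.1 Spiking neurons with depressing synapses

A neuron is described by its potential $V_t\in\mathbb R$ and by the available fraction $X_t\in[0,1]$ of its synaptic resources, as in the model of Tsodyks and Markram [13]. It fires at rate $f(V_t)$. A spike resets the potential and consumes a proportion $U\in(0,1)$ of the resources, which recover on a time scale $\tau>0$. In an infinite network with coupling $J\in\mathbb R$, a typical neuron obeys

$$
\begin{aligned}
dV_t&=(b(V_t)+a_t)\,dt-V_{t-}\int_{\mathbb R_+}1_{\{z\le f(V_{t-})\}}\,\mathbf N(dt,dz),\\
dX_t&=\frac{1-X_t}{\tau}\,dt-UX_{t-}\int_{\mathbb R_+}1_{\{z\le f(V_{t-})\}}\,\mathbf N(dt,dz),
\end{aligned}\tag{1.1}
$$

where $\mathbf N$ is a Poisson measure with Lebesgue intensity and the input is

$$a_t=\mathbb E\,G(V_t,X_t),\qquad G(v,x):=Jxf(v).\tag{1.2}$$

We call (1.1)–(1.2) the *non-linear equation*. We call (1.1) with a prescribed input the *linear equation*. Inputs are always continuous.

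### 1.2 Relation to previous work

Cormier, Löcherbach and Schmutz [5] associate a response function $\Theta$ to each invariant measure $\mu_\infty$. Their main result [5, Theorem 2.9] assumes that $f$ is bounded and that $\widehat\Theta\ne1$ on a half-plane $\Re z>-\lambda'$ with $\lambda'>0$. It gives local convergence to $\mu_\infty$ at some exponential rate. For

$$b(v)=0.05-v,\quad f(v)=\max(v,0)^2,\quad J=6,\quad U=0.3,\quad\tau=30,\tag{1.3}$$

they observe slow oscillations and find two roots in the right half-plane numerically. Their theorem does not cover this rate, and it draws no conclusion from such roots.

Their method comes from work of Cormier on diffusions [4] and on the model without depression [3]. For that one-dimensional model, polynomial rates, weak coupling and Hopf bifurcations are treated in [6, 7]. Related Laplace transform criteria for other neuronal equations appear in [1, 2].

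Two converse results are known for diffusions. The spectral condition is shown to be necessary for exponential stability in [4], and Zhang [14] deduces Lyapunov instability from an unstable eigenvalue. Both results are local and assume non-degenerate Brownian noise.

Center manifolds were constructed for Volterra equations in [8], for non-local equations on spaces of trajectories in [10], and for the Kuramoto equation in [9].

### 1.3 Long-time behavior without the spectral condition

We improve [5, Theorem 2.9] in three ways.

- Theorem 2.6 describes the dynamics near $\mu_\infty$ for any location of the roots, including the imaginary axis. The theorem of [5] follows from the case $N=0$, with an explicit range of rates.
- Theorem 2.7 is a global converse. It concerns generic initial laws, however far from $\mu_\infty$.
- The assumptions are weaker. They allow polynomial and exponential rates, and no coupling condition is needed.

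We then apply these results to (1.3). We do not prove that its oscillations are periodic, and we do not treat discontinuous rates.

From [3, 5, 6] we take the first-spike decomposition, the renewal argument and the perturbation formula (3.5). The reduction is a Lyapunov–Perron argument on trajectories, as in [8, 10]. The usual cut-off does not guarantee that the manifold consists of probability measures. We obtain this by adding a small feedback to the input, chosen by pole placement as in control theory. The converse rests on backward uniqueness for an adjoint equation, an idea familiar from parabolic equations [12].

### 1.4 Organization of the paper

Section 2 contains the assumptions and results. The general results are proved in Section 3, and Section 4 treats the example (1.3).

### Notations

Let $E=\mathbb R\times[0,1]$ and $\langle g,\mu\rangle=\int g\,d\mu$. A hat denotes a Laplace transform. Let $w=w(v)\ge1$ be a $C^1$ weight with $w'/w$ bounded. For $g$ on $E$, locally Lipschitz in the last two cases, put

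$$\|g\|_0=\sup\frac{|g|}{w},\qquad \|g\|_1=\max\Big(\|g\|_0,\operatorname{ess\,sup}\frac{|\nabla g|}{w}\Big),\qquad [g]=\inf_{c}\|g-c\|_1 .$$

Let $\mathcal P_w$ be the set of probability measures on $E$ that integrate $w$, with the distance

$$d(\mu,\nu)=\sup_{\|g\|_1\le1}\langle g,\mu-\nu\rangle .$$

For $w=1$, this is the bounded-Lipschitz distance used in [5]. In general it is equivalent to the bounded-Lipschitz distance between $w\mu$ and $w\nu$. Hence $\mathcal P_w$ is complete, compactly supported laws are dense, and $d$ metrizes the weak convergence of $w\mu$. By mollification, $C^1$ test functions suffice.

A set is *meagre* if it is a countable union of nowhere dense sets. By Baire's theorem, its complement is then dense.

## 2 Statements of the main results

**Assumption 2.1.** The functions $b$ and $f\ge0$ are $C^1$ with locally Lipschitz derivatives. There are a $C^1$ weight $w\ge1$ and a constant $L$ such that, almost everywhere,

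$$|b'|+|b''|\le L,\quad |f'|+|f''|\le L(1+f),\quad f\le Lw,\quad |w'|\le Lw,\quad bw'\le Lw .$$

**Proposition 2.2.** Grant Assumption 2.1. For every $\mu\in\mathcal P_w$, the non-linear equation has a unique global solution. Its law $\mu_t$ is continuous in $t$ with values in $\mathcal P_w$. For $t\le T$,
$$d(\mu_t,\tilde\mu_t)\le C\,d(\mu,\tilde\mu),$$
where $C$ depends only on $T$ and on a bound for $\langle w,\tilde\mu\rangle$.

### The linear equation

Fix $\alpha\in\mathbb R$. Let $\varphi_t$ be the flow of $b+\alpha$, and put

$$H_t(v)=\exp\Big(-\int_0^tf(\varphi_s(v))\,ds\Big),\qquad K_t(v)=f(\varphi_t(v))H_t(v),\qquad\Lambda_t(v)=\max_{0\le s\le t}\partial_v\varphi_s(v).$$

**Assumption 2.3.** There are $\vartheta\in(0,1)$ and $C,\kappa>0$ such that, for all $v\in\mathbb R$ and $t\ge0$,
$$w(\varphi_t(v))\,\Lambda_t(v)^2\,H_t(v)^{\vartheta}\le Ce^{-\kappa t}w(v).$$

**Remark 2.4.** (a) Assumptions 2.1, 2.4 and 2.5 of [5] imply ours with $w=1$, since they give $\Lambda_t\le C$ and $H_t\le Ce^{-ct}$. We read the last of them with the infimum over all real $v$, which is how it is used there. The coupling Assumption 2.3 of [5] is not needed, and only one value of $\alpha$ is involved.

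(b) Let $b(v)=b_0-v$, and let $w=1+v^{2p}$ or $w=1+v^{2p}+e^{pv}$ for an integer $p\ge1$. Then Assumption 2.3 holds as soon as $f(b_0+\alpha)>0$. Indeed, $\Lambda_t=1$. Let $t_0$ be the time at which the flow enters a fixed interval around $b_0+\alpha$ on which $f\ge f_0>0$. For $t\le t_0$ we have $w(\varphi_t(v))\le Ce^{-ct}w(v)$, and in particular $e^{ct_0}\le Cw(v)$. For $t\ge t_0$ we have $w(\varphi_t(v))H_t(v)^\vartheta\le Ce^{-\vartheta f_0(t-t_0)}$.

Write $H(t)=H_t(0)$ and $K(t)=K_t(0)$. As in [6], the zeros of $\widehat H$ determine a rate:

$$\lambda_*=\sup\{\lambda<\min(\kappa,1/\tau):\ \widehat H(z)\ne0\text{ for }\Re z\ge-\lambda\}.$$

This number is positive. Indeed, $z\widehat H=1-\widehat K$ has finitely many zeros in each of these half-planes by the Riemann–Lebesgue lemma. Moreover $\widehat H(0)>0$, and $|\widehat K(z)|<1$ if $\Re z\ge0$ and $z\ne0$.

Let $P^a_{s,t}$ be the transition operators of the linear equation with input $a$, and let $P_t=P^\alpha_{0,t}$.

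**Theorem 2.5.** Grant Assumptions 2.1 and 2.3, and let $0<\lambda<\lambda_*$. There are $C,\delta_0>0$ such that, whenever $|a-\alpha|\le\delta_0$ on $[s,t]$,
$$P^a_{s,t}w\le Cw,\qquad [P^a_{s,t}g]\le Ce^{-\lambda(t-s)}[g].$$
Moreover, $\|\partial_vP_tG\|_1\le Ce^{-\lambda t}$. The semigroup $(P_t)$ has a unique invariant probability measure $\mu^\alpha_\infty$, and it belongs to $\mathcal P_w$.

### Stability and instability for the non-linear equation

In the next three statements, $\mu_\infty$ is an invariant probability measure of the non-linear equation, and Assumptions 2.1 and 2.3 hold with $\alpha=\langle G,\mu_\infty\rangle$. Thus $\mu_\infty=\mu_\infty^\alpha$. The response function of [5] is

$$\Theta(t)=\langle\partial_vP_tG,\mu_\infty\rangle .$$

A *root* is a zero of $1-\widehat\Theta$ in $\{\Re z>-\lambda_*\}$. For $\lambda<\lambda_*$, only finitely many roots satisfy $\Re z\ge-\lambda$. Let $z_1,\dots,z_N$ be the roots with $\Re z\ge0$, repeated according to multiplicity. Put

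$$p(z)=\prod_{j=1}^N(z-z_j),\qquad \lambda_\circ=\inf\big(\{\lambda_*\}\cup\{-\Re z:\ z\text{ is a root},\ \Re z<0\}\big)>0 .$$

Let $\mathbf e$ be the last basis vector of $\mathbb R^N$. Let $A$ be the companion matrix of the real polynomial $p$, normalized so that $(z-A)^{-1}\mathbf e=(1,z,\dots,z^{N-1})^\top/p(z)$.

**Theorem 2.6.** Let $0<\lambda<\lambda_\circ$. There are $C,\varepsilon>0$, a closed ball $\mathbb B\subset\mathbb R^N$ around $0$, and maps $F:\mathbb B\to\mathbb R$ and $\Phi:\mathbb B\to\mathcal P_w$, with $F(0)=0$ and $\Phi(0)=\mu_\infty$, such that the following holds.

1. For $\xi,\xi'\in\mathbb B$,
$$|F(\xi)-F(\xi')|\le C(|\xi|+|\xi'|)|\xi-\xi'|,\qquad C^{-1}|\xi-\xi'|\le d(\Phi(\xi),\Phi(\xi'))\le C|\xi-\xi'|.$$
2. If $y$ takes values in $\mathbb B$ and solves
$$\dot y=Ay+F(y)\mathbf e\tag{2.1}$$
on an interval, then $\Phi(y_t)$ is the law of a solution of the non-linear equation on that interval.
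3. Let $0<T\le\infty$, and let a solution satisfy $d(\mu_t,\mu_\infty)\le\varepsilon$ for $0\le t<T$. Then (2.1) has a solution in $\mathbb B$ such that $|y_0|\le Cd(\mu_0,\mu_\infty)$ and
$$d(\mu_t,\Phi(y_t))\le Ce^{-\lambda t}d(\mu_0,\mu_\infty),\qquad0\le t<T.$$

**Theorem 2.7.** Let $z_0$ be a root, and let $\beta\in(-\lambda_*,0]$ satisfy $\beta<\Re z_0$. There is $\varepsilon>0$ such that the initial laws for which
$$\limsup_{t\to\infty}e^{-\beta t}|a_t-\alpha|<\varepsilon$$
form a meagre subset of $\mathcal P_w$.

We call $\mu_\infty$ *exponentially stable at rate* $\lambda>0$ if $d(\mu_t,\mu_\infty)\le Ce^{-\lambda t}d(\mu_0,\mu_\infty)$ for all $\mu_0$ near $\mu_\infty$.

**Corollary 2.8.**

1. The measure $\mu_\infty$ is exponentially stable if and only if $N=0$. In that case every rate $\lambda<\lambda_\circ$ holds. If also $\lambda_\circ<\lambda_*$, then no rate $\lambda>\lambda_\circ$ holds.
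2. If a root has positive real part, then $\mu_\infty$ is Lyapunov unstable, and $\{\mu_0:\mu_t\to\mu_\infty\}$ is meagre in $\mathcal P_w$.
3. In all cases, $\mu_\infty$ is Lyapunov stable (respectively, asymptotically stable) if and only if $0$ is so for (2.1).

**Theorem 2.9.** Take the parameters (1.3) and $w=1+v^2$. The non-linear equation has exactly one invariant probability measure. It satisfies $0.399<\alpha<0.402$ and has a real root $z>1/5$, so it is unstable. Moreover, there is $c>0$ such that, outside a meagre set of initial laws,
$$\limsup_{t\to\infty}a_t-\liminf_{t\to\infty}a_t\ge c .$$

## 3 Proofs

### 3.1 Notations and first estimates

We use the Paley–Wiener theorem in the following form [11, Chapter 2, Theorem 4.1]. If $e^{\lambda t}h\in L^1(\mathbb R_+)$ and $\widehat h\ne1$ on $\{\Re z\ge-\lambda\}$, then $1/(1-\widehat h)=1+\widehat q$ with $e^{\lambda t}q\in L^1(\mathbb R_+)$.

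Define $\varphi^a_{s,t}$, $H^a_{s,t}$, $K^a_{s,t}$ and $\Lambda^a_{s,t}$ as in Section 2, for the input $a$ on $[s,t]$. Let $\psi_t(x)=1-(1-x)e^{-t/\tau}$. The Markov property at the first spike gives

$$P^a_{s,t}g(v,x)=g(\varphi^a_{s,t}(v),\psi_{t-s}(x))H^a_{s,t}(v)+\int_s^tK^a_{s,u}(v)\,P^a_{u,t}g\big(0,(1-U)\psi_{u-s}(x)\big)\,du.\tag{3.1}$$

Let $\vartheta'=(1+\vartheta)/2$, taking $\vartheta=1/2$ when only Assumption 2.1 is in force. Put

$$Q^a_{s,t}=w(\varphi^a_{s,t})(\Lambda^a_{s,t})^2(H^a_{s,t})^{\vartheta'},\qquad\bar Q^a_{s,t}=(1+t-s)^2Q^a_{s,t}.$$

**Lemma 3.1.** Grant Assumption 2.1, and let $g\in C^1(E)$ with $\|g\|_1<\infty$. Then $P^a_{s,t}g\in C^1(E)$, and

$$|\partial_v^jH^a_{s,t}|+|\partial_v^jK^a_{s,t}|\le C\bar Q^a_{s,t}\quad\text{a.e.},\qquad j=0,1,2,\tag{3.2}$$

$$|\partial_xP^a_{s,t}g|\le e^{-(t-s)/\tau}P^a_{s,t}|\partial_xg|,\tag{3.3}$$

$$|P^a_{s,t}g|+|\partial_vP^a_{s,t}g|\le C\bar Q^a_{s,t}\|g\|_1+C\int_s^t\bar Q^a_{s,u}\|P^a_{u,t}g\|_0\,du,\tag{3.4}$$

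$$P^{\tilde a}_{s,t}g-P^a_{s,t}g=\int_s^t(\tilde a_r-a_r)\,P^{\tilde a}_{s,r}\partial_vP^a_{r,t}g\,dr.\tag{3.5}$$

If $\int_s^t(1+|a_r|)\,dr\le M$, then $\|P^a_{s,t}g\|_j\le C_M\|g\|_j$ for $j=0,1$.

*Proof.* Drop the indices, and put $h=t-s$ and $\Gamma=-\log H$. The variational equation gives $|\partial_v\varphi|\le\Lambda$ and $|\partial_v^2\varphi|\le Lh\Lambda^2$. Hence
$$|\partial_v\Gamma|\le L(h+\Gamma)\Lambda,\qquad|\partial_v^2\Gamma|\le C(1+h)(h+\Gamma)\Lambda^2 .$$
The left side of (3.2) is therefore at most $C(1+f(\varphi))(1+h+\Gamma)^2\Lambda^2H$. Since $(1+\Gamma)^2H\le CH^{\vartheta'}$, this proves (3.2).

The path of $V$ does not depend on $x$, and $X_t$ is affine in $x$ with slope in $[0,e^{-h/\tau}]$. This proves (3.3). Differentiating (3.1) in $v$ and using the same bounds gives (3.4).

By (3.1), the function $(r,v,x)\mapsto P^a_{r,t}g(v,x)$ is a $C^1$ solution of the backward Kolmogorov equation. Started from a point, the process with input $\tilde a$ stays in a deterministic compact set on $[s,t]$. The two generators differ by $(\tilde a_r-a_r)\partial_v$, so Dynkin's formula gives (3.5).

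Finally, $\frac d{dt}w(\varphi)\le L(1+|a_t|)w(\varphi)$. Thus $w(V_t)\le e^{LM}(w(V_s)+w(0))$ and $Q\le e^{3LM}w$. The last assertion follows from these bounds, (3.3) and (3.4). ∎

### 3.2 Proof of Proposition 2.2

For two inputs with $\int_0^t(1+|a|)\le M$ and $\int_0^t(1+|\tilde a|)\le M$, Lemma 3.1 gives

$$d(\mu P^a_{0,t},\tilde\mu P^{\tilde a}_{0,t})\le C_M\Big(d(\mu,\tilde\mu)+\langle w,\tilde\mu\rangle\int_0^t|a_r-\tilde a_r|\,dr\Big).\tag{3.6}$$

The flow $t\mapsto\mu P^a_{0,t}$ is continuous by dominated convergence, and $\|G\|_1<\infty$. Picard iteration on $a$ therefore gives a unique solution for a time depending only on $\langle w,\mu\rangle$.

Suppose the solution exists on $[0,t]$ with $t\le T$, and put $I=\int_0^t|a_r|\,dr$. Then $I$ is at most $|J|$ times the mean number of spikes. For consecutive spikes at times $s<s'$,
$$|V_{s'-}|\le e^{LT}\int_s^{s'}(|b(0)|+|a_r|)\,dr.$$
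Count separately the first spike, the spikes fired from $[-R,R]$, and the others. This gives

$$I\le|J|\Big(1+T\max_{[-R,R]}f+\frac{e^{LT}(|b(0)|T+I)}R\Big).$$

With $R=1+2|J|e^{LT}$, we obtain

$$\int_0^t|a_r|\,dr\le C_T,\qquad\text{with }C_T\text{ independent of }\mu.\tag{3.7}$$

Hence $\langle w,\mu_t\rangle$ stays bounded on bounded intervals, and the solution is global. The Lipschitz estimate follows from (3.6) and Gronwall's lemma. ∎

### 3.3 Proof of Theorem 2.5

Fix $\lambda<\lambda_1<\lambda_*$ and $\lambda_1<\kappa'<\kappa''<\kappa$.

*Step 1: the first spike.* The quantity $\sup_vQ^a_{s,t}(v)/w(v)$ is submultiplicative over adjacent time intervals. If $t-s\le T$, then $|\varphi^a_{s,t}-\varphi_{t-s}|\le\rho:=\delta_0Te^{LT}$. The functions $\log w$, $\log(1+f)$ and $b'$ are $L$-Lipschitz, so

$$w(\varphi^a)\le e^{L\rho}w(\varphi),\qquad\Lambda^a\le e^{L\rho T}\Lambda,\qquad f(\varphi^a)\ge e^{-L\rho}f(\varphi)-L\rho .$$

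Let $C_0$ be the constant in Assumption 2.3, and choose $T$ with $2C_0e^{-\kappa T}\le e^{-\kappa''T}$. Since $\vartheta'>\vartheta$, for small $\delta_0$ we have $Q^a_{s,t}\le2C_0e^{-\kappa(t-s)}w$ whenever $t-s\le T$. Iterating, we get for all $s\le t$

$$\bar Q^a_{s,t}\le Ce^{-\kappa'(t-s)}w.\tag{3.8}$$

Suppose the last spike before $t$ falls in $(t-j-1,t-j]$, with $j\ge0$ an integer. Then $V_{t-j}$ lies in a fixed bounded set, and no spike occurs in $(t-j,t]$. By (3.8), this event contributes at most $Ce^{-\kappa'j}$ to $\mathbb E\,w(V_t)$. Summing over $j$ and adding the event with no spike gives $P^a_{s,t}w\le Cw$.

*Step 2: functions of $v$.* The renewal density $r=K+K*r$ satisfies $1+\widehat r=1/(z\widehat H)$. Apply the Paley–Wiener theorem to $K-\kappa H$. It gives $1/((z+\kappa)\widehat H)=1+\widehat q$ with $e^{\lambda_1t}q\in L^1$. Thus $1+\widehat r=(1+\kappa/z)(1+\widehat q)$, that is,

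$$r(t)=\gamma+q(t)-\kappa\int_t^\infty q,\qquad\gamma=1/\widehat H(0).$$

In particular $e^{\lambda_1t}(r-\gamma)\in L^1$.

For $g=g(v)$, put $\phi(t)=g(\varphi_t(0))H(t)$ and $c(g)=\gamma\int_0^\infty\phi$. Then $P_tg(0)=\phi(t)+(r*\phi)(t)$, so $|P_tg(0)-c(g)|\le Ce^{-\lambda_1t}\|g\|_0$. Applying (3.1) to $g-c(g)$ gives
$$\|P_tg-c(g)\|_0\le Ce^{-\lambda_1t}\|g\|_0.$$

*Step 3: general functions.* Let $g\in C^1$ with $\|g\|_1<\infty$. Put $\Pi g(v,x)=g(v,0)$ and $h_j=P_jg-\Pi P_jg$. By (3.3), $\|h_j\|_0\le Ce^{-j/\tau}\|g\|_1$. Since $\Pi P_{j+1}g=P_1\Pi P_jg+\Pi P_1h_j$, we have, with $n=\lfloor t\rfloor$,

$$P_tg=P_t\Pi g+\sum_{j<n}P_{t-j-1}\Pi P_1h_j+P_{t-n}h_n .$$

Set $c(g)=c(\Pi g)+\sum_{j\ge0}c(\Pi P_1h_j)$. Step 2 yields $\|P_tg-c(g)\|_0\le Ce^{-\lambda_1t}\|g\|_1$. Inserting this in (3.4), and using (3.3) and (3.8), we get

$$\|P_tg-c(g)\|_1\le Ce^{-\lambda_1t}[g].\tag{3.9}$$

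*Step 4: nearby inputs.* By (3.5) and (3.9),
$$\|P^a_{u,t}g-c(g)\|_0\le C(e^{-\lambda_1(t-u)}+\delta_0)[g].$$
Another application of (3.3) and (3.4) to $g-c(g)$ gives
$$[P^a_{s,t}g]\le C_1(e^{-\lambda_1(t-s)}+\delta_0)[g],$$
where $C_1$ remains valid when $\delta_0$ is decreased. Choose $T'$ with $2C_1e^{-\lambda_1T'}\le e^{-\lambda T'}$, take $\delta_0\le e^{-\lambda_1T'}$, and iterate over intervals of length $T'$. This proves the contraction estimate. It extends to locally Lipschitz $g$ by mollification.

For large $t$, the map $\mu\mapsto\mu P_t$ is thus a strict contraction of $\mathcal P_w$, which gives $\mu^\alpha_\infty$. It is the only invariant probability measure, because $P_tg\to c(g)$ pointwise for every $g\in C^1_b$.

Finally, apply (3.1) to $G-c(G)$. The first term is $J\psi_t(x)K_t(v)-c(G)H_t(v)$. In the integral, derivatives in $v$ fall only on $K_u(v)$. By (3.2), (3.8) and (3.9), the derivatives $\partial_v$, $\partial_v^2$ and $\partial_x\partial_v$ of $P_tG$ are bounded by $Ce^{-\lambda_1t}w$. ∎

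We shall use the theorem through two consequences.

**Lemma 3.2.** Let $0<\lambda<\lambda_*$, and let $a$ and $\tilde a$ be within $\delta_0$ of $\alpha$ on $[s,t]$. Then

$$d(\mu P^a_{s,t},\tilde\mu P^{\tilde a}_{s,t})\le Ce^{-\lambda(t-s)}d(\mu,\tilde\mu)+C\langle w,\tilde\mu\rangle\int_s^te^{-\lambda(t-r)}|a_r-\tilde a_r|\,dr.\tag{3.10}$$

If $d(\nu,\mu_\infty)\le1$, then

$$\big|\langle\partial_vP^a_{s,t}G,\nu\rangle-\Theta(t-s)\big|\le Ce^{-\lambda(t-s)}\Big(\int_s^t|a_r-\alpha|\,dr+d(\nu,\mu_\infty)\Big).\tag{3.11}$$

*Proof.* The first estimate follows from (3.5) and Theorem 2.5. For the second, (3.5) gives

$$[P^a_{s,t}G-P_{t-s}G]\le\int_s^t|a_r-\alpha|\,[P^a_{s,r}\partial_vP_{t-r}G]\,dr\le Ce^{-\lambda(t-s)}\int_s^t|a_r-\alpha|\,dr .$$

It remains to note that $\langle w,\nu\rangle\le C$ and $|\langle\partial_vP_{t-s}G,\nu-\mu_\infty\rangle|\le Ce^{-\lambda(t-s)}d(\nu,\mu_\infty)$. ∎

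### 3.4 A Volterra equation for the past of the input

Fix $0<\lambda<\lambda_\circ$ and $\lambda_1\in(\lambda,\lambda_*)$. In this subsection and the next, Lemma 3.2 is used with rate $\lambda_1$. If $N=0$, all vector-valued terms are absent.

Let $\mathcal X_\eta$ be the Banach space of continuous functions on $(-\infty,0]$ with
$$|k|_\eta=\sup_{t\le0}e^{\eta t}|k_t|<\infty.$$
For such functions, write $(\Theta*k)_t=\int_0^\infty\Theta(s)k_{t-s}\,ds$. Define

$$W(t)=\int_t^\infty\Theta(s)e^{(t-s)A}\mathbf e\,ds,\qquad Y[k]=W*k .$$

The eigenvalues of $A$ have non-negative real parts, so $|W(t)|\le Ce^{-\lambda_1t}$. Since $p$ divides $1-\widehat\Theta$ and $p(A)=0$, we have $\widehat\Theta(A)=I$, and therefore $W(0)=\mathbf e$. Also $W'=AW-\Theta\mathbf e$. Hence

$$\frac d{dt}Y[k]=AY[k]+(k-\Theta*k)\mathbf e,\qquad\widehat W(z)=(1-\widehat\Theta(z))(z-A)^{-1}\mathbf e.\tag{3.12}$$

For $\ell\in\mathbb R^N$, the matrix $A+\mathbf e\ell^\top$ has characteristic polynomial
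$$p_\ell(z)=p(z)-\ell\cdot(1,z,\dots,z^{N-1}).$$
Every real monic polynomial of degree $N$ has this form.

**Lemma 3.3.** For $0<\eta\le\lambda$, the map $\mathcal Lk=(k-\Theta*k,\ Y[k]_0)$ is an isomorphism from $\mathcal X_\eta$ onto $\mathcal X_\eta\times\mathbb R^N$. Moreover, for some $c_0>0$,

$$\max_{[-1,0]}|\mathcal L^{-1}(0,\xi)|\ge c_0|\xi|.\tag{3.13}$$

*Proof.* Choose $\ell_0$ with $p_{\ell_0}(z)=(z+\lambda_1)^N$, and put $\Theta_0=\Theta+\ell_0\cdot W$. By (3.12),
$$1-\widehat\Theta_0(z)=(1-\widehat\Theta(z))\,\frac{(z+\lambda_1)^N}{p(z)},$$
which has no zero in $\{\Re z\ge-\lambda\}$. By the Paley–Wiener theorem, $k\mapsto k-\Theta_0*k$ is invertible on $\mathcal X_\eta$.

Given $(m,\xi)$, solve $\dot y=Ay+m\mathbf e$ backward from $y_0=\xi$. Then $|y|_\eta\le C(|\xi|+|m|_\eta)$. If $\mathcal Lk=(m,\xi)$, then $Y[k]=y$ by (3.12), and so
$$k-\Theta_0*k=m-\ell_0\cdot y.$$
This determines $k$ and bounds it.

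Conversely, define $k$ by this equation, and put $D=Y[k]-y$. Then $k-\Theta*k=m+\ell_0\cdot D$, so $\dot D=(A+\mathbf e\ell_0^\top)D$. The only eigenvalue of this matrix is $-\lambda_1$, while $|D|_\eta<\infty$ with $\eta<\lambda_1$. Hence $D=0$ and $\mathcal Lk=(m,\xi)$.

The kernel of $k\mapsto k-\Theta*k$ thus has dimension $N$. It contains the solutions of $p(d/dt)k=0$, so it consists exactly of them. A non-zero such function cannot vanish on $[-1,0]$, which gives (3.13). ∎

Now let $|k|\le\delta$, with $\delta\le\delta_0$ small. By (3.10), the limit
$$\pi_t[k]=\lim_{s\to-\infty}\mu_\infty P^{\alpha+k}_{s,t}$$
exists in $\mathcal P_w$. It satisfies $\pi_t[k]=\pi_s[k]P^{\alpha+k}_{s,t}$ and $\pi_t[0]=\mu_\infty$. For $|k|,|k'|\le\delta$,

$$d(\pi_t[k],\pi_t[k'])\le C\int_{-\infty}^te^{-\lambda_1(t-s)}|k_s-k'_s|\,ds.\tag{3.14}$$

Put $\mathcal N[k]_t=\langle G,\pi_t[k]\rangle-\alpha-(\Theta*k)_t$. Letting the initial time tend to $-\infty$ in (3.5), we find

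$$\mathcal N[k']_t-\mathcal N[k]_t=\int_{-\infty}^t(k'_s-k_s)\Big(\langle\partial_vP^{\alpha+k}_{s,t}G,\pi_s[k']\rangle-\Theta(t-s)\Big)ds .$$

By (3.11) and (3.14), with constants independent of $\delta$,

$$|\mathcal N[k]-\mathcal N[k']|_\eta\le C\delta\,|k-k'|_\eta,\qquad0\le\eta\le\lambda,\tag{3.15}$$

$$|\mathcal N[k]-\mathcal N[k']|_\lambda\le C\big(|k|_{\lambda/2}+|k'|_{\lambda/2}\big)|k-k'|_{\lambda/2}.\tag{3.16}$$

### 3.5 Proof of Theorem 2.6

*Step 1: a modified equation.* Let $\sigma>0$, and choose $\ell$ with $p_\ell(z)=p(z-\sigma)$. Then $|\ell|\to0$ as $\sigma\to0$. We first take $\sigma$ small, and then $\delta$ small depending on $\sigma$.

Let $\chi$ be the truncation to $[-\delta,\delta]$. Let $\mathrm{pr}$ be the nearest-point projection onto $\mathbb B'=\{\xi:|\xi|\le\delta^2\}$. Define

$$u(\xi)=\ell\cdot(\xi-\mathrm{pr}\,\xi),\qquad\mathcal M[k]=\mathcal N[\chi\circ k]+u(Y[k]),\qquad\mathcal Tk=\mathcal Lk-(\mathcal M[k],0).$$

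For $\eta\in\{\lambda/2,\lambda\}$, the map $\mathcal M$ has Lipschitz constant at most $C(\delta+|\ell|)$ on $\mathcal X_\eta$. By Lemma 3.3 and the contraction principle, $\mathcal T$ is bijective. Its inverse is Lipschitz, uniformly in small $\sigma$ and $\delta$.

Put $k^\xi=\mathcal T^{-1}(0,\xi)$. This function is the same for both values of $\eta$, because $\mathcal X_{\lambda/2}\subset\mathcal X_\lambda$. We have $k^0=0$ and

$$|k^\xi-k^{\xi'}|_\eta\le C|\xi-\xi'|,\qquad|k^\xi-k^{\xi'}-\mathcal L^{-1}(0,\xi-\xi')|_\eta\le C(\delta+|\ell|)|\xi-\xi'|.\tag{3.17}$$

Let $F(\xi)=\mathcal N[\chi\circ k^\xi]_0$. By (3.15), $F$ is globally Lipschitz and $|F|\le C\delta^2$. By (3.16), it satisfies the estimate in item 1.

The equation $k-\Theta*k=\mathcal M[k]$ involves only the past and commutes with time shifts. So, with $y_t=Y[k^\xi]_t$, uniqueness gives

$$k^\xi_{t+\cdot}=k^{y_t},\qquad t\le0.\tag{3.18}$$

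By (3.12), $y$ is then the backward solution from $\xi$ of the globally Lipschitz equation

$$\dot y=Ay+(F(y)+u(y))\mathbf e.\tag{3.19}$$

On $\mathbb B'$, this equation coincides with (2.1).

*Step 2: the truncation is inactive.* Rewrite (3.19) as
$$\dot y=(A+\mathbf e\ell^\top)y+\big(F(y)-\ell\cdot\mathrm{pr}\,y\big)\mathbf e .$$
The eigenvalues of the matrix have real parts at least $\sigma$, and the last term is bounded by $C\delta^2$. For $\xi\in\mathbb B'$, it follows that $\sup_{t\le0}|y_t|\le C_\sigma\delta^2$. By (3.17) and (3.18), for small $\delta$,
$$|k^\xi_t|=|k^{y_t}_0|\le C|y_t|\le\delta\qquad\text{for all }t\le0 .$$
We may therefore define the probability measure $\Phi(\xi)=\pi_0[k^\xi]$ for $\xi\in\mathbb B'$. The map $\Phi$ is Lipschitz by (3.14) and (3.17). Since $u(\xi)=0$, the equation for $k^\xi$ at time $0$ reads

$$\alpha+k^\xi_0=\langle G,\Phi(\xi)\rangle.\tag{3.20}$$

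*Step 3: items 1 and 2.* Let $y$ solve (2.1) in $\mathbb B'$ on an interval. Extend it backward by (3.19), and put $k_t=k^{y_t}_0$. By (3.18), $\Phi(y_t)=\pi_t[k]$ on that interval. This is a flow of laws for the input $\alpha+k$, and (3.20) is condition (1.2). Item 2 follows.

Choose $\mathbb B\subset\mathbb B'$ so that solutions starting in $\mathbb B$ stay in $\mathbb B'$ until time $1$. Let $y,y'$ start from $\xi,\xi'\in\mathbb B$, and let $k,k'$ be as above. We use successively Gronwall's lemma, (3.13) with (3.17), and Proposition 2.2:

$$|\xi-\xi'|\le C|y_1-y'_1|\le C\max_{[0,1]}|k-k'|\le C\,d(\Phi(\xi),\Phi(\xi')).$$

This completes item 1.

*Step 4: item 3.* Suppose first that $T<\infty$, and write $d_0=d(\mu_0,\mu_\infty)$. Put $k_t=a_t-\alpha$ on $[0,T]$ and $k_t=k_0$ for $t<0$. Then $|k|+|Y[k]|\le C\varepsilon$. For small $\varepsilon$, both $\chi$ and $u$ are therefore inactive, and

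$$m_t:=(k-\Theta*k-\mathcal M[k])_t=\alpha+k_t-\langle G,\pi_t[k]\rangle .$$

For $t\le0$, we have $|k_t|+d(\pi_t[k],\mu_\infty)\le Cd_0$. On $[0,T]$, the flows $\mu_t$ and $\pi_t[k]$ have the same input, so (3.10) gives

$$d(\mu_t,\pi_t[k])\le Ce^{-\lambda t}d_0.\tag{3.21}$$

Thus $|m_t|\le Ce^{-\lambda t}d_0$ for all $t\le T$.

With $\xi=Y[k]_T$, we have $\mathcal T(k_{T+\cdot})=(m_{T+\cdot},\xi)$ and $|m_{T+\cdot}|_\lambda\le Ce^{-\lambda T}d_0$. Since $\mathcal T^{-1}$ is Lipschitz,

$$|k_t-k^\xi_{t-T}|\le Ce^{-\lambda t}d_0,\qquad t\le T,$$

with $C$ independent of $T$. Put $y_t=Y[k^\xi]_{t-T}$. Then $|y_t-Y[k]_t|\le Ce^{-\lambda t}d_0$. Hence $|y_0|\le Cd_0$, and $y_t\in\mathbb B$ on $[0,T]$ if $\varepsilon$ is small. By (3.14), $d(\pi_t[k],\Phi(y_t))\le Ce^{-\lambda t}d_0$. Together with (3.21), this proves item 3 for finite $T$.

For $T=\infty$, take horizons tending to infinity along which $y_0$ converges, and pass to the limit. ∎

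### 3.6 Proof of Theorem 2.7

Choose $\lambda\in(-\beta,\lambda_*)$. Choose $\eta\in(\beta,\Re z_0)$ such that no root has real part $\eta$. Then $\lambda+\eta>0$ and

$$\inf_{\Re z=\eta}|1-\widehat\Theta(z)|>0.\tag{3.22}$$

Let $L^2_\pm(I)$ be the space of complex functions $h$ with $e^{\pm\eta t}h\in L^2(I)$.

For $T\in\mathbb N$, let $S_T$ be the set of initial laws such that

$$|a_t-\alpha|\le\varepsilon e^{\beta t}\quad\text{and}\quad d(\mu_t,\mu_\infty)\le C_0\varepsilon\qquad\text{for all }t\ge T .$$

These sets are closed by Proposition 2.2. By (3.10), for a fixed large $C_0$ and any $\varepsilon\le\delta_0$, their union contains the set in the theorem. It suffices to show that they have empty interior when $\varepsilon$ is small, independently of $T$.

Suppose that $S_T$ has an interior point $\mu$, which we may take with compact support. Let $(\mu_t,a_t)$ be the corresponding solution. Constants $C'$ may depend on $\mu$ and $T$, while constants $C$ do not. By (3.11), for $T\le s\le t$ and $d(\nu,\mu_\infty)\le C_0\varepsilon\le1$,

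$$\big|\langle\partial_vP^a_{s,t}G,\nu\rangle-\Theta(t-s)\big|\le C\varepsilon(1+t-s)e^{-\lambda(t-s)}.\tag{3.23}$$

By Young's inequality, integration in $s$ against a kernel with this bound has norm at most $C\varepsilon$ on $L^2_-(T,\infty)$. The same holds for integration in $t$ on $L^2_+(T,\infty)$.

We also have $\langle P^a_{s,t}G,\mu_s\rangle=a_t$ and $\sup_s\langle w,\mu_s\rangle<\infty$. So Lemma 3.1 and Theorem 2.5 give

$$\|P^a_{s,t}G-a_t\|_1\le C'e^{-\lambda(t-s)},\qquad0\le s\le t.\tag{3.24}$$

*Step 1: an adjoint solution.* We construct a non-zero continuous $\zeta\in L^2_+(0,\infty)$ such that

$$\zeta_s=\int_s^\infty\langle\partial_vP^a_{s,t}G,\mu_s\rangle\,\zeta_t\,dt,\qquad s\ge0.\tag{3.25}$$

Let $(\mathcal D\zeta)_s=\zeta_s-\int_s^\infty\Theta(t-s)\zeta_t\,dt$. By (3.22) and Plancherel's theorem, $\mathcal D$ is invertible on $L^2_+(\mathbb R)$. The value $(\mathcal D\zeta)_s$ involves only times $t\ge s$. Extending by zero, inverting and restricting therefore gives a right inverse $\mathcal R$ on $L^2_+(T,\infty)$, with norm bounded independently of $T$. The function $e^{-z_0t}$ belongs to this space and to the kernel of $\mathcal D$.

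On $[T,\infty)$, equation (3.25) reads $\mathcal D\zeta=\mathcal E\zeta$, where $\|\mathcal E\|\le C\varepsilon$ by (3.23). For small $\varepsilon$, the function
$$\zeta=(I-\mathcal{RE})^{-1}e^{-z_0\,\cdot}$$
is a non-zero solution. We extend it to $[0,T]$ by solving (3.25), which is there a Volterra equation with bounded kernel. The right side of (3.25) is continuous in $s$, so we may take $\zeta$ continuous.

Define
$$g_s=\int_s^\infty\zeta_t\,(P^a_{s,t}G-a_t)\,dt .$$
This function is $C^1$ and affine in $x$. By (3.24), (3.25) and Young's inequality,

$$\langle\partial_vg_s,\mu_s\rangle=\zeta_s,\qquad(s\mapsto\|g_s\|_1)\in L^2_+(0,\infty).\tag{3.26}$$

*Step 2: $g_0=0$.* Fix $o\in E$, on which $C'$ may now also depend. For small $h>0$, the law $\mu^h=(1-h)\mu+h\delta_o$ lies in $S_T$. Let $(\mu^h_t,a^h_t)$ be the corresponding solution, and put $\Delta^h=a^h-a$. By (3.5), for $r\le t$,

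$$\Delta^h_t=\langle P^a_{r,t}G,\mu^h_r-\mu_r\rangle+\int_r^t\Delta^h_s\,\langle\partial_vP^a_{s,t}G,\mu^h_s\rangle\,ds.\tag{3.27}$$

On $[0,T]$, Proposition 2.2 gives $|\Delta^h_t|+d(\mu^h_t,\mu_t)\le C'h$. On $[T,\infty)$, we know that $\Delta^h\in L^2_-$, because $\beta<\eta$. Take $r=T$ in (3.27), and use (3.22)–(3.24) and Plancherel's theorem. In $L^2_-(T,\infty)$, this gives
$$\|\Delta^h\|\le C'h+C\varepsilon\|\Delta^h\|.$$
For small $\varepsilon$, the family $\Delta^h/h$ is thus bounded in $L^2_-(0,\infty)$.

Now take $r=0$ in (3.27). The first term on the right is $h(P^a_{0,t}G(o)-a_t)$. Multiply by $\zeta_t$ and integrate over $t$, with Fubini's theorem justified by (3.24). By (3.26), we obtain

$$g_0(o)=-\int_0^\infty\frac{\Delta^h_s}h\,\langle\partial_vg_s,\mu^h_s-\mu_s\rangle\,ds .$$

For each $s$, the bracket tends to $0$ with $h$, because $\partial_vg_s/w$ is bounded and continuous. It is also bounded by $C'\|g_s\|_1$, uniformly in $h$. By dominated convergence it tends to $0$ in $L^2_+(0,\infty)$. The Cauchy–Schwarz inequality gives $g_0(o)=0$.

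*Step 3: backward uniqueness.* Put $\tilde g_s=g_s-\int_0^s\zeta_ta_t\,dt$. Then $\tilde g_0=0$, and

$$\tilde g_r=P^a_{r,s}\tilde g_s+\int_r^s\zeta_tP^a_{r,t}G\,dt,\qquad r\le s .$$

Take $r=0$ and expand each term by (3.1). Regrouping the terms with a spike by the same identity gives

$$\tilde g_s(\varphi^a_{0,s}(v),\psi_s(x))=-\int_0^s\frac{K^a_{0,r}(v)}{H^a_{0,s}(v)}\Big(\tilde g_r\big(0,(1-U)\psi_r(x)\big)+J\zeta_r\psi_r(x)\Big)dr.\tag{3.28}$$

Both sides are affine in $x$, so (3.28) extends to all real $x$. The maps $\varphi^a_{0,s}$ and $\psi_s$ are diffeomorphisms of $\mathbb R$.

Fix $T_1>0$. Choose a compact set $\mathcal K\subset E$ that contains $\{0\}\times[0,1]$ and the supports of $\mu_s$ for $s\le T_1$. Put
$$n(s)=|\zeta_s|+\max_{x\in[0,1]}|\tilde g_s(0,x)|.$$
For $s\le T_1$, the preimages of $\mathcal K$ under $(\varphi^a_{0,s},\psi_s)$ lie in a fixed compact subset of $\mathbb R^2$. Hence (3.28) and its derivative in $v$ give

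$$\max_{\mathcal K}\big(|\tilde g_s|+|\partial_v\tilde g_s|\big)\le C_{T_1}\int_0^sn(r)\,dr .$$

Since $\zeta_s=\langle\partial_v\tilde g_s,\mu_s\rangle$, we get $n(s)\le2C_{T_1}\int_0^sn(r)\,dr$. By Gronwall's lemma, $n=0$ on $[0,T_1]$. As $T_1$ is arbitrary, $\zeta=0$, which contradicts Step 1. ∎

### 3.7 Proof of Corollary 2.8

If $N=0$, then $\Phi(y_t)=\mu_\infty$. Item 3 of Theorem 2.6 gives $d(\mu_t,\mu_\infty)\le Ce^{-\lambda t}d(\mu_0,\mu_\infty)$ until the distance reaches $\varepsilon$. It never does if $Cd(\mu_0,\mu_\infty)<\varepsilon$.

Conversely, suppose that a rate $\lambda$ holds and that a root satisfies $\Re z_0>-\lambda$. Choose $\beta\le0$ with $\max(-\lambda,-\lambda_*)<\beta<\Re z_0$. The meagre set of Theorem 2.7 then contains a ball, contradicting Baire's theorem. This proves item 1. Item 2 follows in the same way from Theorem 2.7 with $\beta=0$.

For item 3, both kinds of stability pass from $\mu_\infty$ to (2.1) by items 1 and 2 of Theorem 2.6. In the other direction, until the distance reaches $\varepsilon$ we have

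$$d(\mu_t,\mu_\infty)\le C|y_t|+Ce^{-\lambda t}d(\mu_0,\mu_\infty),\qquad|y_0|\le Cd(\mu_0,\mu_\infty).$$

If $0$ is stable, the right side stays uniformly small, so the estimate holds for all times. It tends to $0$ if $y_t$ does. ∎

## 4 The slowly oscillating example

We prove Theorem 2.9. Inputs are non-negative here. By Remark 2.4(b), Assumptions 2.1 and 2.3 hold for every $\alpha\ge0$. In this section, put

$$m=0.05+\alpha,\qquad q=m^2,\qquad\sigma=1/30,\qquad D(z)=U+(1-U)z\widehat H(z).$$

Then $\varphi_t(0)=m(1-e^{-t})$ and $H(t)=\exp\big(-q\int_0^t(1-e^{-s})^2ds\big)$.

### 4.1 Explicit formulas

The following formulas are versions of those in [5]. We derive them because $f$ is unbounded.

Let $\rho=\langle xf,\mu^\alpha_\infty\rangle$ and $\gamma=1/\widehat H(0)$. Decomposing the stationary process at its last spike gives

$$\langle g(v),\mu^\alpha_\infty\rangle=\gamma\int_0^\infty g(\varphi_s(0))H(s)\,ds,$$

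$$\langle(1-x)g(v),\mu^\alpha_\infty\rangle=(\gamma-(1-U)\rho)\int_0^\infty g(\varphi_s(0))e^{-\sigma s}H(s)\,ds .$$

Taking $g=f$, we find $\rho=\gamma\sigma\widehat H(\sigma)/D(\sigma)$ and $\gamma-(1-U)\rho=\gamma U/D(\sigma)$.

For $z>0$, let $R=\int_0^\infty e^{-zt}P_t(xf)\,dt$, so that $\widehat\Theta(z)=J\langle\partial_vR,\mu^\alpha_\infty\rangle$. Since $R$ is affine in $x$, we may write $x+R(0,(1-U)x)=c_1-c_2(1-x)$. By (3.1),

$$R(v,x)=\int_0^\infty e^{-zt}K_t(v)\big(c_1-c_2(1-x)e^{-\sigma t}\big)dt .$$

Substituting back gives $c_2=1/D(z+\sigma)$ and $c_1z\widehat H(z)=c_2(z+\sigma)\widehat H(z+\sigma)$. Next, $K_t=-\partial_tH_t$ and

$$-H(s)\,(\partial_vH_t)(\varphi_s(0))=mH(s+t)(1-e^{-t})(2-e^{-s}-e^{-s-t}).$$

We take $z=1/5$, set $u=s+t$, and use

$$\int_0^ue^{-t/5}(1-e^{-t})(2-e^{t-u}-e^{-u})\,dt=\frac5{12}B(u),$$

where
$$B(u)=20-27e^{-u/5}+5e^{-u}+4e^{-6u/5}-2e^{-11u/5}.$$
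In particular $B\ge0$. With $S=\widehat{HB}$, the result is

$$\widehat\Theta(1/5)=\frac{7m}{12\,\widehat H(0)\,D(7/30)}\left(\frac{\widehat H(7/30)}{\widehat H(1/5)}\,S(0)-\frac{0.3}{D(1/30)}\,S(1/30)\right).\tag{4.1}$$

### 4.2 Uniqueness of the invariant measure

Put $h=\widehat H(0)$, $n=h-\widehat H(\sigma)$ and $r=n/\widehat H(\sigma)$. Then $1/\rho=9+0.7h+9r$. Invariant measures correspond to the solutions $m\ge0.05$ of

$$j(m):=(m-0.05)(9+0.7h+9r)=6 .$$

*There is no solution with $m\le0.44$.* The equation $H'=-q(1-e^{-t})^2H$ gives

$$(z+q)\widehat H(z)=1+q\int_0^\infty e^{-zt}(2e^{-t}-e^{-2t})H(t)\,dt .$$

Hence
$$h\le\frac1q+\frac32,\qquad(q+\sigma)\widehat H(\sigma)\ge1,\qquad qh-(q+\sigma)\widehat H(\sigma)\le\frac74q\sigma .$$
It follows that $1+r\le(1+\sigma/q)(1+\frac74q\sigma)$. For $q\le1/4$, this gives $9r\le0.3/q+0.15$, and so $1/\rho\le1/q+10.2$. For $0.05\le m\le0.44$, we conclude that

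$$m^2(j(m)-6)\le10.2(m-0.1)^2(m-0.44)+\big(0.018m^2+0.0004m-0.00512\big)<0 .$$

*The function $j$ is strictly increasing for $m\ge0.44$.* The function $-\log H$ is convex, vanishes at $0$ and is proportional to $m^2$. Therefore $0\le-m\partial_mH\le-2tH'$. Integrating by parts, and using $\sigma te^{-\sigma t}\le1-e^{-\sigma t}$, we get $-m\partial_mh\le2h$ and $-m\partial_mn\le4n$. As $\widehat H(\sigma)$ decreases with $m$, also $-m\partial_mr\le4r$.

Convexity also gives $H(s+t)\le H(s)H(t)$. Hence
$$n=\int_0^\infty\sigma e^{-\sigma s}\int_s^\infty H(t)\,dt\,ds\le\sigma h\widehat H(\sigma),$$
that is, $9r\le0.3h$. With $c=1-0.05/m$, we obtain

$$j'(m)\ge9-0.7h(2c-1)-9r(4c-1)\ge9-h\,(1.6-0.13/m).$$

The subtracted term is at most $6.67\cdot1.34<9$ on $[0.44,0.5]$, and at most $5.5\cdot1.6<9$ for $m\ge0.5$. So there is at most one solution.

### 4.3 Instability and sustained oscillations

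Expanding $H(t)=e^{3q/2-qt}\exp(-2qe^{-t}+qe^{-2t}/2)$ in powers of $e^{-t}$ gives

$$\widehat H(z)=e^{3q/2}\sum_{k\ge0}\frac{(-1)^kd_k}{z+q+k},\qquad d_0=1,\quad d_1=2q,\quad d_{k+1}=\frac{q(2d_k+d_{k-1})}{k+1}.$$

For $q\le0.204$, the $d_k$ are positive and decreasing, by induction. For $z\ge0$, the truncation error is therefore at most the first omitted term. Ten terms give an error below $10^{-7}$. Since $S(z)$ is an explicit combination of five values of $\widehat H$, we obtain the following values, each correct to within $10^{-4}$.

| | $q=0.202$ | $q=0.204$ |
|---|---|---|
| $\widehat H(0)$ | 6.3418 | 6.2923 |
| $\widehat H(1/30)$ | 5.4032 | 5.3683 |
| $\widehat H(1/5)$ | 3.0639 | 3.0541 |
| $\widehat H(7/30)$ | 2.8138 | 2.8058 |
| $S(0)$ | 51.1137 | 50.3848 |
| $S(1/30)$ | 38.8904 | 38.4049 |
| $6\rho$ | 0.3999 | 0.4012 |
| $m-0.05$ | 0.3994 | 0.4017 |

By the last two rows, $j-6$ changes sign. The unique invariant measure thus has $0.202<q<0.204$, and $0.399<\alpha<0.402$.

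For $z\ge0$, the quantities $\widehat H(z)$, $S(z)$ and $D(z)$ are non-increasing in $q$. So (4.1) and the table give

$$\widehat\Theta(1/5)\ge\frac{7\cdot0.449}{12\cdot6.342\cdot0.76}\left(\frac{2.805}{3.064}\cdot50.38-\frac{0.3}{0.425}\cdot38.9\right)>1.01 .$$

Since $\widehat\Theta(z)\to0$ as $z\to+\infty$, there is a real root larger than $1/5$. By Corollary 2.8, $\mu_\infty$ is unstable. By Theorem 2.7 with $\beta=0$, outside a meagre set of initial laws,

$$\limsup_{t\to\infty}|a_t-\alpha|\ge\varepsilon.\tag{4.2}$$

It remains to bound the amplitude from below. Suppose that a sequence of solutions satisfies (4.2) and $\limsup_ta^i_t-\liminf_ta^i_t\to0$ as $i\to\infty$. By (3.7) on unit intervals, the numbers $\liminf_ta^i_t$ are bounded. Along a subsequence, there is therefore $\alpha'\ge0$ with $\limsup_t|a^i_t-\alpha'|\to0$.

Estimate (3.10), applied at $\alpha'$, gives $\limsup_td(\mu^i_t,\mu^{\alpha'}_\infty)\to0$. Hence $\alpha'=\langle G,\mu^{\alpha'}_\infty\rangle$, and uniqueness forces $\alpha'=\alpha$. This contradicts (4.2) and proves Theorem 2.9. ∎

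## References

[1] M. J. Cáceres, J. A. Cañizo and A. Ramos-Lora. On the asymptotic behavior of the NNLIF neuron model for general connectivity strength. arXiv:2401.13534.

[2] M. J. Cáceres, J. A. Cañizo and N. Torres. On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength. arXiv:2504.17358.

[3] Q. Cormier. A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions. *Math. Neurosci. Appl.* 4, 2024.

[4] Q. Cormier. On the stability of the invariant probability measures of McKean–Vlasov equations. arXiv:2201.11612.

[5] Q. Cormier, E. Löcherbach and V. Schmutz. On large networks of integrate-and-fire neurons with short-term synaptic plasticity. arXiv:2607.16017.

[6] Q. Cormier, E. Tanré and R. Veltz. Long time behavior of a mean-field model of interacting neurons. arXiv:1810.08562.

[7] Q. Cormier, E. Tanré and R. Veltz. Hopf bifurcation in a mean-field model of spiking neurons. arXiv:2008.11116.

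[8] O. Diekmann and S. A. van Gils. Invariant manifolds for Volterra integral equations of convolution type. *J. Differential Equations* 54, 1984.

[9] H. Dietert. Stability and bifurcation for the Kuramoto model. *J. Math. Pures Appl.* 105, 2016.

[10] G. Faye and A. Scheel. Center manifolds without a phase space. *Trans. Amer. Math. Soc.* 370:5843–5885, 2018.

[11] G. Gripenberg, S.-O. Londen and O. Staffans. *Volterra Integral and Functional Equations.* Cambridge University Press, 1990.

[12] D. Henry. *Geometric Theory of Semilinear Parabolic Equations.* Lecture Notes in Mathematics 840, Springer, 1981.

[13] M. Tsodyks and H. Markram. The neural code between neocortical pyramidal neurons depends on neurotransmitter release probability. *Proc. Natl. Acad. Sci. USA* 94, 1997.

[14] S.-Q. Zhang. A note on the instability of equilibria for distribution dependent SDEs. arXiv:2510.04169.
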